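\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem*{cnjctr}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Narrow admissible tuples and the Elliott--Halberstam conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The narrowest admissible $k$-tuple is conjectured to have diameter $(1+o(1))k\log k$. Together with the prime $k$-tuples conjecture, this would determine how close together $k$ primes can lie infinitely often. We show that this combinatorial conjecture on its own implies a one-sided form of the Elliott--Halberstam conjecture for prime moduli, at every level below $1$. In particular, it implies that for almost all primes $q$, in the logarithmic sense, every reduced class modulo $q$ contains a prime of size at most $q^{1+\epsilon}$. Neither conclusion is known to follow from the Generalized Riemann Hypothesis.
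\end{abstract}
\maketitle

\section{Introduction}
How close together can several primes lie, if they are to do so infinitely often? Write $p_n$ for the $n^{\text{th}}$ prime. Zhang \cite{Zhang} proved that $\liminf_n(p_{n+1}-p_n)$ is finite. For a short time three primes seemed to be out of reach, and Maynard \cite{MaynardAlmost} obtained as a substitute two primes and a number with at most 31 prime factors, in infinitely many intervals of length $10^8$. Maynard \cite{MaynardSmall} and Tao then found bounded intervals containing any given number of primes. The best published bound for large $k$, due to Stadlmann \cite{Stadlmann}, is
\begin{equation}
\liminf_n(p_{n+k}-p_n)\ll\exp(3.8075k).
\end{equation}

The true value should be decided by local obstructions alone. A finite set of integers is \emph{admissible} if it misses a residue class modulo every prime. Let $H(k)$ be the least diameter of an admissible set with $k$ elements. The prime $k$-tuples conjecture predicts that
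\begin{equation}
\liminf_n(p_{n+k}-p_n)=H(k+1).
\end{equation}
The size of $H(k)$ is itself an open problem. It is known that
\begin{equation}\label{eq:Known}
\Bigl(\frac12+o(1)\Bigr)k\log k\le H(k)\le(1+o(1))k\log k.
\end{equation}
The lower bound comes from the large sieve \cite{MontgomeryVaughan}, and the upper bound from taking the first $k$ primes greater than $k$. Hensley and Richards \cite{HensleyRichards} found narrower sets, but their gain is of lower order. Erd\H{o}s \cite{Erdos} asked whether the upper bound is sharp, and it is generally expected to be; see also the discussion in \cite{Polymath}.

\begin{cnjctr}[Narrow tuples conjecture]
As $k\to\infty$ we have $H(k)=(1+o(1))k\log k$.
\end{cnjctr}

A second conjecture governs what sieve methods can prove about small gaps. Let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a\pmod q$. The Bombieri--Vinogradov theorem states that for each $A>0$ there is a $B>0$ such that
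\begin{equation}\label{eq:BV}
\sum_{q\le Q}\max_{(a,q)=1}\Bigl|\frac{\pi(x)}{\phi(q)}-\pi(x;q,a)\Bigr|\ll_A\frac{x}{(\log x)^A}
\end{equation}
holds with $Q=x^{1/2}(\log x)^{-B}$. Elliott and Halberstam \cite{ElliottHalberstam} proposed a much longer range.

\begin{cnjctr}[Elliott--Halberstam conjecture]
For each fixed $\theta<1$, the estimate \eqref{eq:BV} holds with $Q=x^\theta$.
\end{cnjctr}

This is open for every $\theta>1/2$, even under the Generalized Riemann Hypothesis. Maynard \cite{MaynardUniform} has obtained results beyond $x^{1/2}$ which are uniform in the residue class, for moduli with convenient factorizations. For prime moduli of size $x^\theta$ with fixed $\theta>1/2$, it does not seem to be known even that every reduced class usually contains a prime up to $x$.

One link between these two subjects is classical. Improving the factor $2$ in the Brun--Titchmarsh inequality would rule out Siegel zeros \cite{Motohashi}, and Granville \cite{Granville} has shown that if Siegel zeros exist, then the lower bound in \eqref{eq:Known} is attained along a sequence of $k$. This concerns the constant $1/2$ in \eqref{eq:Known}, and primes in progressions to very small moduli.

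We show that the constant $1$ at the other end of \eqref{eq:Known} controls primes in progressions to very large moduli. The narrow tuples conjecture implies the lower bound half of the Elliott--Halberstam conjecture, in a qualitative form, for prime moduli up to $x^{1-\epsilon}$.

\section{Main result}
From now on $p$, $q$, $b$ and $\ell$ denote primes. Let $\varrho(N)$ be the largest size of an admissible subset of $N$ consecutive integers, and put
\begin{equation}
C=\limsup_{N\to\infty}\frac{\varrho(N)\log N}{N}.
\end{equation}
We have $\varrho(H(k)+1)\ge k$ and $H(\varrho(N))<N$. Thus \eqref{eq:Known} gives $1\le C\le2$, and the narrow tuples conjecture is equivalent to $C=1$.

\begin{thrm}\label{thrm:Main}
For every $\theta\in(1/2,1)$ we have, unconditionally,
\begin{equation}\label{eq:Main}
\limsup_{x\to\infty}\frac1{\pi(x)}\sum_{\substack{q\le x^\theta\\ q\text{ prime}}}\max_{(a,q)=1}\Bigl(\frac{\pi(x)}{\phi(q)}-\pi(x;q,a)\Bigr)\le\Bigl(\frac{8(C-1)}{1-\theta}\Bigr)^{1/2}.
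\end{equation}
In particular, if $H(k)=(1+o(1))k\log k$, then for every fixed $\theta<1$ we have
\begin{equation}\label{eq:OneSided}
\sum_{\substack{q\le x^\theta\\ q\text{ prime}}}\max_{(a,q)=1}\Bigl(\frac{\pi(x)}{\phi(q)}-\pi(x;q,a)\Bigr)=o(\pi(x)).
\end{equation}
\end{thrm}

Every term in these sums is non-negative. So \eqref{eq:OneSided} says that, outside a set of primes $q\le x^\theta$ whose reciprocals have sum $o(1)$, \emph{every} reduced class modulo $q$ contains at least $(1-o(1))\pi(x)/\phi(q)$ primes up to $x$.

\begin{crllr}\label{crllr:Linnik}
Assume the narrow tuples conjecture, and let $\epsilon>0$. Call a prime $q$ exceptional if some reduced class modulo $q$ contains no prime up to $q^{1+\epsilon}$. Then
\[
\sum_{\substack{Q<q\le Q^2\\ q\text{ exceptional}}}\frac1q\longrightarrow0\qquad(Q\to\infty).
\]
\end{crllr}

The same sum over all primes tends to $\log2$. For comparison, the Generalized Riemann Hypothesis gives the exponent $2+\epsilon$ in place of $1+\epsilon$.

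We stress what is not proved. We settle neither conjecture, and we obtain no new bound for gaps between primes. The estimate \eqref{eq:OneSided} is one-sided, is restricted to prime moduli and saves no power of $\log x$, so it cannot replace the Elliott--Halberstam conjecture in the sieve arguments for small gaps. What the theorem shows is that one cannot confirm the expected constant in $\liminf_n(p_{n+k}-p_n)\sim k\log k$ through $H(k)$ without passing far beyond the square-root barrier. Read in the other direction, it shows that any failure of \eqref{eq:OneSided} produces admissible sets which are denser than the primes by a constant factor.

Our proof starts from the sieve of Eratosthenes and changes the class removed at some of the primes. This device goes back to the Erd\H{o}s--Rankin construction of large gaps. It was used for admissible sets by Schinzel (see \cite{HensleyRichards}) and for sieved intervals by Maier and Stewart \cite{MaierStewart}. We add two observations. First, if we change the classes at a sparse set of primes which is symmetric under $p\leftrightarrow x/p$, then the products of two primes which appear pay exactly, to first order, for the classes which must now be removed. Any saving in those classes is then a net gain. Second, an auxiliary random modulus allows us to choose the sparse set so that these products do not collect in the classes we wish to remove.

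\section{Proof of Theorem \ref{thrm:Main}}
We fix $\theta\in(1/2,1)$ and $\eta\in[0,1]$. Implied constants and the terms $o(1)$ may depend on these, and $x$ is taken to be large. We let
\begin{align*}
\mathcal A&=\{p:\ x/\log x<p\le x\},&
\mathcal B&=\{b:\ (\log x)^3<b\le2(\log x)^3\},\\
\mathcal P&=\{p:\ x^{1-\theta}/\log x<p\le x^{1/2}\},&
\mathcal Q&=\{q:\ x^{1/2}<q\le x^\theta\}.
\end{align*}
These are four disjoint sets of primes. We also put
\begin{equation}
\mathcal E=\{pq\le x:\ p\in\mathcal P,\ q\in\mathcal Q\},\qquad m_1=\log\frac1{2(1-\theta)},\qquad m_2=\log(2\theta).
\end{equation}
For each $q\in\mathcal Q$ we choose a reduced class $a_q\pmod q$ which minimizes $\pi(x;q,a_q)$, and we set
\begin{equation}\label{eq:DDef}
D(x)=\frac1{\pi(x)}\sum_{q\in\mathcal Q}\Bigl(\frac{\pi(x)}{\phi(q)}-\pi(x;q,a_q)\Bigr),\qquad D=\limsup_{x\to\infty}D(x).
\end{equation}
The left side of \eqref{eq:Main} is equal to $D$. Indeed, the primes $q\le x^{1/2}(\log x)^{-B}$ contribute $o(1)$ by \eqref{eq:BV} with $A=2$. Each remaining prime $q\le x^{1/2}$ contributes between $0$ and $1/\phi(q)$, and these bounds have sum $o(1)$ by Mertens' theorem. The same trivial bound shows that $0\le D\le m_2<1$.

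We now construct admissible sets at random. We choose $b$ uniformly from $\mathcal B$. Given $b$, we choose a set $\mathcal C\subseteq(\mathbb Z/b\mathbb Z)^\times$ by including each class independently with probability $\eta$. We write $u\in\mathcal C$ if the class of $u$ modulo $b$ lies in $\mathcal C$, and we take inverses modulo $b$. For $1\le c\le b-1$ we define
\begin{align}
\mathcal S_c&=\{n\in\mathcal A:\ n\equiv c\ (\mathrm{mod}\ b)\}\cup\{pq\in\mathcal E:\ pq\equiv c\ (\mathrm{mod}\ b),\ q\in\mathcal C\},\\
\mathcal P_c&=\{p\in\mathcal P:\ cp^{-1}\in\mathcal C\},\qquad \mathcal Q'=\{q\in\mathcal Q:\ q\in\mathcal C\}.
\end{align}
Here and below, the notation $pq\in\mathcal E$ implies that $p\in\mathcal P$ and $q\in\mathcal Q$. If such a product lies in $\mathcal S_c$, then $cp^{-1}\equiv q\pmod b$, and so $p\in\mathcal P_c$ and $q\in\mathcal Q'$.

The integers $(n-c)/b$ with $n\in\mathcal S_c$ lie among $N_b=\lfloor x/b\rfloor+1$ consecutive integers. We delete elements from $\mathcal S_c$ in the following three ways.
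\begin{enumerate}
\item For each $p\in\mathcal P_c$, we delete a class modulo $p$ which contains the fewest elements of $\mathcal S_c$. This costs at most $\#\mathcal S_c/p$ elements.
\item For each $q\in\mathcal Q'$, we delete the class $a_q\pmod q$.
\item We sort the elements $n$ by the value of $(n-c)/b$ modulo $b$, and delete a class with the fewest elements. This costs at most $\#\mathcal S_c/b$ elements.
\end{enumerate}
Let $\mathcal H_c$ be the set of $(n-c)/b$ for the remaining $n$. We claim that $\mathcal H_c$ is admissible. It misses a class modulo $b$ by (3). It misses a class modulo each prime $\ell>x/\log x$, since then $\ell>N_b$. For any other prime $\ell$, it suffices that the remaining $n$ miss a class modulo $\ell$, because $b$ is invertible modulo $\ell$. If $\ell\in\mathcal P_c\cup\mathcal Q'$, this holds by (1) and (2). Otherwise $\ell$ divides no element of $\mathcal S_c$, and so the class $0$ is missed. This proves the claim.

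Hence $\#\mathcal H_c\le\varrho(N_b)$. Summing over $c$, we obtain
\begin{equation}\label{eq:Expansion}
(b-1)\varrho(N_b)\ge S_1-S_2-S_3-S',
\end{equation}
where
\begin{align}
S_1&=\sum_{c=1}^{b-1}\#\mathcal S_c,\qquad S'=\frac{S_1}{b},\\
S_2&=\sum_{c=1}^{b-1}\#\mathcal S_c\sum_{p\in\mathcal P_c}\frac1p,\\
S_3&=\sum_{c=1}^{b-1}\sum_{q\in\mathcal Q'}\#\{n\in\mathcal S_c:\ n\equiv a_q\ (\mathrm{mod}\ q)\}.
\end{align}
The next proposition gives the expected sizes of these terms.

\begin{prpstn}\label{prpstn:Main}
Let $\E$ denote expectation over $b$ and $\mathcal C$. As $x\to\infty$ we have
\begin{align*}
\E S'&=o(\pi(x)),\\
\E S_1&=\pi(x)\bigl(1+\eta(m_1+m_2)+o(1)\bigr),\\
\E S_2&\le\pi(x)\bigl(\eta m_1+\eta^2m_1(m_1+m_2)+o(1)\bigr),\\
\E S_3&\le\pi(x)\Bigl(\eta\bigl(m_2-D(x)\bigr)+\frac{2\eta^2m_2}{1-\theta}+o(1)\Bigr).
\end{align*}
\end{prpstn}

Granting Proposition \ref{prpstn:Main}, we finish the proof. Uniformly for $b\in\mathcal B$ we have $\log N_b=(1+o(1))\log x$ and $(b-1)N_b\le x+b$. The left side of \eqref{eq:Expansion} is therefore at most $(C+o(1))\pi(x)$. When we take expectations in \eqref{eq:Expansion}, the terms $\eta m_1$ and $\eta m_2$ cancel, and we are left with
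\begin{equation}\label{eq:Quadratic}
C\ge1+\eta D(x)-\eta^2\Bigl(m_1(m_1+m_2)+\frac{2m_2}{1-\theta}\Bigr)+o(1).
\end{equation}
Put $t=1/(1-\theta)$. Then $0<m_1<m_1+m_2=\log(t-1)$ and $m_2<\log2$. Since $(\log t)^2\le4t/e^2$ for $t\ge1$, the bracket in \eqref{eq:Quadratic} is at most
\begin{equation}
\Bigl(\frac4{e^2}+2\log2\Bigr)t<2t.
\end{equation}
We let $x\to\infty$ along a sequence on which $D(x)\to D$. This gives $C\ge1+\eta D-2t\eta^2$ for every $\eta\in[0,1]$. The choice $\eta=D/(4t)$ yields
\begin{equation}
C\ge1+\frac{(1-\theta)D^2}{8},
\end{equation}
which is \eqref{eq:Main}. If $C=1$ then \eqref{eq:OneSided} follows for $1/2<\theta<1$, and hence for all $\theta<1$ because its terms are non-negative. This proves Theorem \ref{thrm:Main}.

To deduce Corollary \ref{crllr:Linnik}, we cover $(Q,Q^2]$ by $O_\epsilon(1)$ intervals $(R,R^{1+\epsilon/2}]$ with $R\ge Q$. For each of these we apply \eqref{eq:OneSided} with $x=R^{1+\epsilon}$ and $\theta=(1+\epsilon/2)/(1+\epsilon)$. An exceptional prime $q$ in the interval satisfies $q\le x^\theta$ and $q^{1+\epsilon}>x$. It has a reduced class containing no prime up to $x$, so it contributes at least $\pi(x)/q$ to \eqref{eq:OneSided}. The corollary follows.

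We comment on the role of $b$. The cancellation of the first order terms could also be arranged by changing the classes at all primes near $x^u$ and $x^{1-u}$, for a single exponent $u$. However, we know nothing about the classes $a_q$. We could not then exclude the possibility that the products $pq'$ with $q'$ close to $q$ make up for the primes missing from $a_q\pmod q$. With our construction, the two factors of an element of $\mathcal S_c$ are always selected together, while two different primes of $\mathcal Q$ are selected almost independently. This is why the products contribute only $O(\eta^2)$ to $S_3$.

\section{Lemmas}
We need three estimates. The first contains the identity behind the cancellation in \eqref{eq:Quadratic}.

\begin{lmm}\label{lmm:Counts}
We have
\begin{align*}
\sum_{p\in\mathcal P}\frac1p&=m_1+o(1),&\#\mathcal A&=(1+o(1))\pi(x),\\
\sum_{q\in\mathcal Q}\frac1q&=m_2+o(1),&\#\mathcal E&=(m_1+m_2+o(1))\pi(x).
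\end{align*}
\end{lmm}
\begin{proof}
The two sums are given by Mertens' theorem, and $\#\mathcal A$ by the prime number theorem. For $q\in\mathcal Q$ we have $x^{1-\theta}\le x/q<x^{1/2}$. The number of $p\in\mathcal P$ with $pq\le x$ is therefore
\[
\pi\Bigl(\frac xq\Bigr)-\pi\Bigl(\frac{x^{1-\theta}}{\log x}\Bigr)=(1+o(1))\frac{x}{q\log(x/q)},
\]
uniformly in $q$. Summing over $q$ by Mertens' theorem and partial summation gives
\[
\#\mathcal E=(1+o(1))\frac x{\log x}\int_{1/2}^\theta\frac{du}{u(1-u)}.
\]
The integral equals $\log(\theta/(1-\theta))=m_1+m_2$.
\end{proof}

\begin{lmm}\label{lmm:Sieve}
Uniformly for $q\in\mathcal Q$ and for all integers $a$, we have
\[
\#\{n\in\mathcal E:\ n\equiv a\ (\mathrm{mod}\ q)\}\le\Bigl(\frac2{1-\theta}+o(1)\Bigr)\frac{\pi(x)}q.
\]
\end{lmm}
\begin{proof}
We use the large sieve in the following form \cite{MontgomeryVaughan}. If a subset of $M$ consecutive integers misses a class modulo every prime $\ell\le z$, where $z\ge2$, then its size is at most
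\[
(M+z^2)\Bigl(\sum_{d\le z}\frac{\mu^2(d)}{\phi(d)}\Bigr)^{-1}\le\frac{M+z^2}{\log z}.
\]
We take $z=x^{(1-\theta)/2}/\log x$ and write $n=a+qj$. The integers $j$ which occur lie among $M\le x/q+1$ consecutive integers. No element of $\mathcal E$ has a prime factor up to $z$, and $q>z$, so they miss a class modulo every prime $\ell\le z$. Since $x/q\ge x^{1-\theta}$, we have $M+z^2\le(1+o(1))x/q$. The result follows because $\log z=((1-\theta)/2+o(1))\log x$.
\end{proof}

\begin{lmm}\label{lmm:Independence}
Let $p\ne p'$ lie in $\mathcal P$, and let $q\in\mathcal Q$. Then the probability that both $q\in\mathcal C$ and $pq(p')^{-1}\in\mathcal C$ is at most $\eta^2+O(1/\log x)$. The same bound holds for the probability that two given distinct primes $q,q'\in\mathcal Q$ both lie in $\mathcal C$.
\end{lmm}
\begin{proof}
Given $b$, two distinct reduced classes both lie in $\mathcal C$ with probability $\eta^2$. The two classes in question coincide only if $b\mid p-p'$ in the first case, or $b\mid q-q'$ in the second. A non-zero integer of absolute value at most $x$ has $O(\log x)$ prime factors, whereas $\#\mathcal B\gg(\log x)^2$. So the classes coincide with probability $O(1/\log x)$.
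\end{proof}

\section{Proof of Proposition \ref{prpstn:Main}}
Each element of $\mathcal A\cup\mathcal E$ is coprime to $b$, and so lies in exactly one of the classes $c$. The sets $\mathcal S_c$ thus form a partition of
\begin{equation}
\mathcal S=\mathcal A\cup\{pq\in\mathcal E:\ q\in\mathcal C\}.
\end{equation}
In particular $S_1=\#\mathcal S\le x$, and so $S'\le x/(\log x)^3$. This gives the first statement. We also have $\E S_1=\#\mathcal A+\eta\#\mathcal E$, and the second statement follows from Lemma \ref{lmm:Counts}.

For $n\in\mathcal S_c$ and $p'\in\mathcal P$, the condition $p'\in\mathcal P_c$ says that $n(p')^{-1}\in\mathcal C$. Hence
\begin{equation}
S_2=\sum_{n\in\mathcal A}\sum_{p'\in\mathcal P}\frac{\mathbf 1[n(p')^{-1}\in\mathcal C]}{p'}+\sum_{pq\in\mathcal E}\sum_{p'\in\mathcal P}\frac{\mathbf 1[q\in\mathcal C,\ pq(p')^{-1}\in\mathcal C]}{p'}.
\end{equation}
Each indicator in the first sum has expectation $\eta$. In the second sum the terms with $p'=p$ contribute at most $\#\mathcal E\cdot x^{\theta-1}\log x=o(\pi(x))$, and Lemma \ref{lmm:Independence} applies to the other terms. We obtain
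\begin{equation}
\E S_2\le\bigl(\eta\#\mathcal A+(\eta^2+o(1))\#\mathcal E\bigr)\sum_{p'\in\mathcal P}\frac1{p'}+o(\pi(x)).
\end{equation}
By Lemma \ref{lmm:Counts}, this is the third statement.

Finally, we have
\begin{equation}
S_3\le\sum_{q\in\mathcal Q}\mathbf 1[q\in\mathcal C]\,\pi(x;q,a_q)+\sum_{q\in\mathcal Q}\ \sum_{\substack{pq'\in\mathcal E\\ pq'\equiv a_q\ (\mathrm{mod}\ q)}}\mathbf 1[q\in\mathcal C,\ q'\in\mathcal C].
\end{equation}
By \eqref{eq:DDef} and Lemma \ref{lmm:Counts}, the first sum has expectation
\begin{equation}
\eta\pi(x)\Bigl(\sum_{q\in\mathcal Q}\frac1{\phi(q)}-D(x)\Bigr)=\eta\pi(x)\bigl(m_2-D(x)+o(1)\bigr).
\end{equation}
In the second sum we always have $q'\ne q$, since $a_q$ is a reduced class. The classes $a_q$ were fixed before $b$ and $\mathcal C$ were chosen. Lemmas \ref{lmm:Independence}, \ref{lmm:Sieve} and \ref{lmm:Counts} therefore bound its expectation by
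\begin{equation}
(\eta^2+o(1))\Bigl(\frac2{1-\theta}+o(1)\Bigr)\sum_{q\in\mathcal Q}\frac{\pi(x)}q=\Bigl(\frac{2\eta^2m_2}{1-\theta}+o(1)\Bigr)\pi(x).
\end{equation}
This gives the fourth statement, and completes the proof. \qed

\end{document}
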